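# A short proof of the complexity classification of ALC fragments with general axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier and Schneider classified satisfiability with general axioms for all fragments of the description logic ALC obtained by restricting the Boolean operators and the quantifiers. We give a short proof of the classification from textbook complexity theory. It uses neither Post's lattice nor any earlier complexity result about description logics.

Four entries of the classification in arXiv:1103.0853 are false as printed: they are listed as P-complete but are EXPTIME-complete. We prove the corrected statement, including the cases left open there. The same argument classifies subsumption.

## 1. The theorem

Fix a finite set B of Boolean functions and a set Q ⊆ {∃, ∀}. The *(B,Q)-concepts* are built from concept names by forming f(C₁,…,Cₖ) for f ∈ B, and ∃r.C or ∀r.C for the quantifiers in Q. Here r is a role name.

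An interpretation I has a nonempty domain. It interprets concept names as subsets, roles as binary relations, and individual names as elements. Boolean functions act pointwise. An element lies in ∃r.C if some r-successor of it lies in C, and in ∀r.C if all its r-successors do.

A *TBox* is a finite set of inclusions C ⊑ D. An *ontology* may also contain assertions C(a) and r(a,b). We consider five problems, whose inputs use only (B,Q)-concepts.

- **TSAT, OSAT:** does a given TBox, respectively ontology, have a model?
- **TCSAT, OCSAT:** does it have a model in which a given concept is nonempty?
- **NSUB** (non-subsumption): does a given TBox have a model in which a given inclusion C ⊑ D fails?

A Boolean function f is

- *unary* if it depends on at most one argument;
- *conjunctive* if it is constant or a conjunction of some of its arguments;
- *disjunctive* if it is constant or a disjunction of some of its arguments;
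- *c-preserving* if f(c,…,c) = c.

The set B has one of these properties, or is monotone, if all its members have the property. Define a complexity class K(B,Q) as follows.

| Q | K(B,Q) |
|---|---|
| ∅ | NL if B is unary; otherwise P if B is conjunctive or B is disjunctive; otherwise NP |
| {∃} | P if B is conjunctive; otherwise EXPTIME |
| {∀} | P if B is disjunctive; otherwise EXPTIME |
| {∃,∀} | EXPTIME |

**Theorem.** *If B is 1-preserving, then TSAT, TCSAT, OSAT and OCSAT are trivial: every instance is positive. If B is 0-preserving, then TSAT is trivial. Apart from these exceptions, each of the five problems is K(B,Q)-complete under logspace many-one reductions.*

The proof uses only the following external facts [12, 13].

- CNF satisfiability is NP-complete, and Horn satisfiability is P-complete.
- 2-CNF satisfiability and non-reachability in directed graphs are NL-complete.
- Alternating polynomial space equals EXPTIME.

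## 2. Previous work and what is new

The classification of the four satisfiability problems is due to Meier and Schneider [1, Theorems 8, 14, 21, 27, 32], with a journal version in [2]. I know of no proof other than theirs. The proof in [1] has 29 lemmas. It relies on Post's lattice [8], the standard tool in this area (see the survey [14]). It also imports:

- EXPTIME-hardness for Tarskian set constraints [6], for ELU [4], and for FL₀ [4, 5];
- the complexity of propositional implication [7] and of 1-in-3-SAT;
- the upper bounds for ALC and EL⁺⁺.

OSAT and OCSAT with ∃ and disjunction are left open in [1]. Meier [3] later classified subsumption, also leaving some cases open.

**The contribution here is the proof.** It removes all these dependencies, mainly through four steps.

1. One alternating-machine reduction, with five axiom schemes, gives every EXPTIME lower bound.
2. An observation about edges of the Boolean cube replaces Post's lattice, changes of basis, and the separate NP-hardness proofs.
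3. Two inclusions per Horn clause replace the simulation of auxiliary pushdown machines in [1, Lemma 26], the longest proof there.
4. One lemma removes both Boolean constants for every B and Q, so that all five problems are handled together.

Section 7 compares the theorem with the statements in [1, 3] and explains the four corrections. My comparisons refer to the arXiv texts. I have not been able to consult the full text of [2], so I claim no priority for the corrections or for the cases left open in [1].

**Borrowed ideas.** The upper bounds use Pratt's type elimination [9] and the canonical-model idea for EL [4]. Simulating a constant by a variable goes back to Lewis [10] and is used in [1, Lemma 5]. Obtaining connectives by substituting constants is classical. Encodings of alternating machines in description logics are standard; see for instance [11]. Duality, the trivial cases and the reachability reduction appear in [1], and gadget (4) below is a variant of its rule NF7. Everything needed from these sources is proved below.

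## 3. Signed ontologies and duality

A *signed ontology* may also contain negative assertions "not C(a)". All five problems reduce to satisfiability of signed ontologies. For a query concept C, add C(a) with a fresh individual a. For NSUB, add both C(a) and "not D(a)".

The *dual* of f is fᵈ(x₁,…,xₖ) = ¬f(¬x₁,…,¬xₖ). The dual Cᵈ of a concept C is obtained by dualizing every function and exchanging ∃ with ∀. Let J arise from I by complementing every concept name. By induction, the extension of Cᵈ in J is the complement of the extension of C in I.

Hence satisfiability is unchanged if we replace each C ⊑ D by Dᵈ ⊑ Cᵈ, and dualize each concept assertion while reversing its sign. Duality exchanges conjunctive with disjunctive functions and preserves unary ones, so it preserves K(B,Q).

Write B⁺ = B ∪ {⊤, ⊥}. Section 4 proves the upper bounds for signed ontologies. Section 5 proves the lower bounds for TSAT over B⁺. Section 6 removes the constants. Since B is fixed, all the reductions just copy subconcepts and fill in fixed templates, and so run in logarithmic space.

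## 4. Upper bounds

**Proposition 1.** *Satisfiability of signed (B,Q)-ontologies is in K(B,Q).*

*Proof.* Let O be the input and S its set of subconcepts. Let Ind be its set of individual names, with a dummy name added if there are none. A *type* is a map t: S → {0,1} such that

(1) t(f(C₁,…,Cₖ)) = f(t(C₁),…,t(Cₖ)) for each f(C₁,…,Cₖ) ∈ S, and t(C) ≤ t(D) for each C ⊑ D in O.

Write t →ᵣ u if u(D) ≤ t(∃r.D) for all ∃r.D ∈ S, and t(∀r.D) ≤ u(D) for all ∀r.D ∈ S.

Call a set U of types *closed* if every t ∈ U has the following witnesses:

- if t(∃r.D) = 1, some u ∈ U with t →ᵣ u and u(D) = 1;
- if t(∀r.D) = 0, some u ∈ U with t →ᵣ u and u(D) = 0.

Then O is satisfiable if and only if there are a closed set U and types t_a ∈ U, for a ∈ Ind, such that

(2) t_a(C) = 1 for each C(a) in O; t_a(C) = 0 for each "not C(a)" in O; and t_a →ᵣ t_b for each r(a,b) in O.

Indeed, given a model, take the types of its elements. Conversely, take U as the domain. Interpret r by →ᵣ, a by t_a, and each concept name A ∈ S by {t : t(A) = 1}. By induction, each C ∈ S has extension {t : t(C) = 1}. In the quantifier steps, one inclusion is the definition of →ᵣ and the other is closedness. By (1) and (2), this interpretation is a model.

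**EXPTIME.** Start with all types and repeatedly delete any type that lacks a witness. No member of a closed set is ever deleted, so the result is the largest closed set. Now try the at most 2^(|S|·|Ind|) choices of the t_a.

**NP and NL.** If Q = ∅, every set of types is closed and →ᵣ always holds. Only conditions (1) and (2) on the unknown bits t_a(C) remain. They form a CNF, which is a 2-CNF if B is unary.

**P.** By duality, assume that B is conjunctive and Q ⊆ {∃}. Then (1) is a set of Horn clauses. We look for a closed set with at most one type t_i for each i ∈ Ind ∪ S. Use unknown bits t_i(C), and bits e_i meaning "t_i is used". Require the following.

- (H1) Condition (2) holds, and e_a = 1 for all a ∈ Ind.
- (H2) If e_i = 1, then t_i satisfies (1).
- (H3) If e_i = 1 and t_i(∃r.D) = 1, then e_D = 1, t_D(D) = 1 and t_i →ᵣ t_D.

Since →ᵣ is a conjunction of implications between bits, this is a Horn formula of polynomial size. A solution gives the closed set {t_i : e_i = 1} together with (2), so O is satisfiable.

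Conversely, let I be a model of O. Put X_a = {a^I} for a ∈ Ind and X_D = D^I for D ∈ S. Set e_i = 1 iff X_i ≠ ∅, and t_i(C) = 1 iff X_i ⊆ C^I.

- (H1) holds because t_a is the type of a^I.
- (H2) holds because I satisfies the inclusions, a set lies in an intersection iff it lies in each term, and a nonempty set lies in ⊤ but not in ⊥.
- For (H3), suppose ∅ ≠ X_i ⊆ (∃r.D)^I. Then D^I ≠ ∅, and trivially D^I ⊆ D^I. Moreover, D^I ⊆ E^I implies X_i ⊆ (∃r.E)^I, which says that t_i →ᵣ t_D. ∎

## 5. Lower bounds with constants

Say that (B,Q) *has meets* if C ⊓ D ⊑ E can be expressed by a fixed finite list of (B⁺,Q)-inclusions in C, D, E and fresh auxiliary symbols. This means that an interpretation satisfies C ⊓ D ⊑ E iff the auxiliary symbols can be interpreted so as to satisfy the list.

In that case, a reduction to TSAT over (B⁺,Q) may use inclusions C₁ ⊓ … ⊓ Cₖ ⊑ E freely. Split each into binary ones, using fresh names for the partial intersections. Then replace each binary inclusion by its own copy of the list. *Having joins* is the dual notion, for E ⊑ C ⊔ D.

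**Lemma 2.** *(B,Q) has meets in each of the following cases:*

- *(a) B is neither unary nor disjunctive;*
- *(b) Q = {∃,∀}, or Q ≠ ∅ and B is not monotone.*

*Proof.* A non-monotone function decreases along some edge of the Boolean cube. Fixing the other arguments by constants gives negation. So B⁺ expresses ¬ whenever B is not monotone.

(a) We first find a B⁺-term g with

g(1,1) = 1 and g(1,0) = g(0,1) = 0.

Suppose B is monotone, and take a non-disjunctive f ∈ B. Some minimal true point of f contains at least two 1s, since otherwise f would be disjunctive. Keep two of these coordinates as variables and fix all others as in that point. By minimality, this gives g.

Suppose B is not monotone, and take a non-unary f ∈ B. Call an edge of the cube *sensitive* if f differs at its two ends. We claim that some two sensitive edges share an endpoint.

Assume not. In a square with a sensitive side, the two adjacent sides are then not sensitive, so the opposite side is sensitive. As f is not constant, some edge is sensitive. Passing from square to square, all edges parallel to it are sensitive. These edges cover the vertices, so no other edge is sensitive. Thus f is unary, a contradiction.

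Let p be a common endpoint of two sensitive edges. Keep their two directions as variables and fix the other coordinates as in p. Negate inputs and output as needed, so that p becomes (1,1) and its value becomes 1. This gives g.

Now take fresh concept names X, Y and the list

(3) C ⊑ X,  D ⊑ Y,  g(X,Y) ⊑ E.

It implies C ⊓ D ⊑ E because g(1,1) = 1. Conversely, suppose C ⊓ D ⊑ E holds. Interpret X as C, and Y as the union of D and the complement of C. Every element lies in X or Y, so g(X,Y) = X ⊓ Y = C ⊓ D. Hence (3) holds.

(b) Both quantifiers are available, either directly or through negation. Take a fresh role s and the list

(4) C ⊑ ∃s.⊤,  D ⊑ ∀s.D,  ∃s.D ⊑ E.

Under (4), an element of C ⊓ D has an s-successor in D, so it lies in E. Conversely, if C ⊓ D ⊑ E holds, interpret s as the identity relation on C. Then ∃s.D = C ⊓ D, and (4) holds. ∎

**Proposition 3.** *TSAT over (B⁺,Q) is K(B,Q)-hard.*

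*Proof.* There are three cases.

### Case 1: Q = ∅

A quantifier-free TBox has a model iff it has a one-element model. So it is just a set of propositional implications.

*NL.* Given a directed graph with vertices v₀ and v₁, take u ⊑ v for each edge (u,v), together with ⊤ ⊑ v₀ and v₁ ⊑ ⊥. This is satisfiable iff v₁ is not reachable from v₀.

*P.* By duality, assume B is conjunctive and not unary. Then B is not disjunctive, so Lemma 2(a) gives meets. Thus every Horn clause can be expressed.

*NP.* Lemma 2(a) and its dual give meets and joins. Express a clause ¬x₁ ∨ … ∨ ¬xₖ ∨ y₁ ∨ … ∨ yₗ by

x₁ ⊓ … ⊓ xₖ ⊑ Z and Z ⊑ y₁ ⊔ … ⊔ yₗ,

where Z is fresh. An empty meet is ⊤ and an empty join is ⊥.

### Case 2: Q ≠ ∅ and K(B,Q) = P

By duality, assume Q = {∃}. Take a Horn formula. After splitting long clauses, each clause has the form x ∧ y → z, where x, y, z are variables or constants. Treat the variables as concept names. Give each clause its own role s and the two inclusions

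x ⊑ ∃s.⊤,  ∃s.y ⊑ z.

A satisfying assignment yields a one-element model, in which s has a loop iff x is true.

Conversely, given a model, make a variable true iff its extension is the whole domain. This rule also gives ⊤ and ⊥ their correct values. If x and y are true, every element has an s-successor, and that successor lies in y. So z is true, and the clause is satisfied.

### Case 3: K(B,Q) = EXPTIME

By duality, assume that ∀ ∈ Q, and that ∃ ∈ Q or B is not disjunctive. If ∃ ∈ Q or B is not monotone, Lemma 2(b) gives meets. Otherwise B is monotone and not disjunctive, hence not unary, and Lemma 2(a) gives meets. It therefore suffices to give one reduction using ∀, meets and constants.

Let L ∈ EXPTIME, and take a one-tape alternating machine accepting L in polynomial space. We use the usual normal form.

- Every configuration c has two successors c⁰ and c¹, possibly equal. For a halting configuration, both are c itself.
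- For a given input, configurations are words c₁…cₘ of one polynomial length over a fixed alphabet. The letter under the head also carries the state.
- The j-th letter of cⁱ is δᵢ(c_{j−1}, c_j, c_{j+1}), for fixed functions δ₀ and δ₁. The head never visits the two end cells, so positions may be read modulo m.

The *winning* configurations form the least set that contains c whenever

- c has an accepting state, or
- c has an existential state and some successor is winning, or
- both successors are winning.

The input belongs to L iff its initial configuration z is winning.

Use concept names A[j,α] ("cell j contains α") and W, and roles r₀, r₁, s. Take the following inclusions, for all positions j, all letters α, β, γ, and i ∈ {0,1}.

- (M1) A[j−1,α] ⊓ A[j,β] ⊓ A[j+1,γ] ⊑ ∀rᵢ.A[j,δᵢ(α,β,γ)].
- (M2) A[j,α] ⊑ W, if α carries an accepting state.
- (M3) A[j,α] ⊓ ∀rᵢ.W ⊑ W, if α carries an existential state.
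- (M4) ∀r₀.W ⊓ ∀r₁.W ⊑ W.
- (M5) ⊤ ⊑ ∀s.A[j,z_j], and ∀s.W ⊑ ⊥.

We claim that this TBox is satisfiable iff z is not winning.

Suppose z is not winning. Take the configurations reachable from z as the domain. Interpret A[j,α] as {c : c_j = α}, and W as the set of winning configurations. Let cⁱ be the only rᵢ-successor of c, and let z be the only s-successor of every element. Then (M1) holds by the choice of δᵢ, (M2)–(M4) hold by the definition of winning, and (M5) holds because z ∉ W.

Conversely, take any model. For a configuration c, let [c] be the intersection of the sets A[j,c_j] over all j. By (M1), all rᵢ-successors of elements of [c] lie in [cⁱ]. Hence

[cⁱ] ⊆ W implies [c] ⊆ ∀rᵢ.W.

By induction on the definition of winning, (M2)–(M4) now give [c] ⊆ W for every winning c. The domain is nonempty, and by (M5) each element has an s-successor in [z] ∖ W. So z is not winning.

We have reduced the complement of L to TSAT. Since EXPTIME is closed under complement, this proves hardness. ∎

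## 6. Removing the constants

Let 𝒯 be a (B⁺,Q)-TBox, and let T and F be fresh concept names. Write C′ for the result of replacing ⊤ by T and ⊥ by F in C. Define a (B,Q)-TBox 𝒯′ consisting of:

- C′ ⊑ D′, for each inclusion C ⊑ D of 𝒯;
- D′ ⊑ T and ∃r.F ⊑ F, for each subconcept ∃r.D of 𝒯;
- F ⊑ D′ and T ⊑ ∀r.T, for each subconcept ∀r.D of 𝒯.

**Lemma 4.** *If 𝒯 is satisfiable, then 𝒯′ has a model in which T is the whole domain and F is empty. If 𝒯′ has a model in which T ∖ F is nonempty, then 𝒯 is satisfiable.*

*Proof.* For the first statement, extend a model of 𝒯 by interpreting T and F as stated. The added inclusions hold trivially.

For the second, let I be such a model, and let J be its restriction to U = T^I ∖ F^I. We show by induction that

C^J = (C′)^I ∩ U

for every subconcept C of 𝒯. It follows that J is a model of 𝒯.

Names, constants and Boolean functions are immediate. For the quantifiers, it suffices to show that the restriction loses no witness. Let x ∈ U, and let y be an r-successor of x in I.

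- If C = ∃r.D and y ∈ D′, then y ∈ T because D′ ⊑ T. Also y ∉ F, because ∃r.F ⊑ F and x ∉ F.
- If C = ∀r.D and y ∉ D′, then y ∉ F because F ⊑ D′. Also y ∈ T, because T ⊑ ∀r.T and x ∈ T.

In both cases y ∈ U, and the induction hypothesis for D completes the step. ∎

**Proof of the theorem.** Suppose B is c-preserving. Take a one-element domain, put a loop in every role, and give every concept name the value c. By induction, every concept has value c. So all inclusions hold. If c = 1, all assertions hold as well and all concepts are nonempty. This proves the trivial cases.

The upper bounds follow from Proposition 1. For the lower bounds, we reduce from the problem of Proposition 3. By Lemma 4, each instance below is positive iff 𝒯 is satisfiable.

*NSUB.* Ask whether T ⊑ F fails in some model of 𝒯′.

*TCSAT, OCSAT and OSAT.* Since B is not 1-preserving, some f ∈ B has f(1,…,1) = 0. The inclusion F ⊑ f(F,…,F) holds exactly when F is empty. Add it to 𝒯′ and ask whether T can be nonempty. For OSAT, assert T(a) instead.

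*TSAT.* Here B is neither 1-preserving nor 0-preserving. Take f as above, and h ∈ B with h(0,…,0) = 1. The inclusion h(T,…,T) ⊑ T holds exactly when T is the whole domain. Add both F ⊑ f(F,…,F) and h(T,…,T) ⊑ T to 𝒯′. ∎

## 7. Comparison with the earlier statements

The results in [1] are stated in terms of the clone [B], the closure of B and the projections under composition. The 0-preserving, 1-preserving, unary, conjunctive and disjunctive functions form the clones called R₀, R₁, N, E and V there. So B has one of these properties iff [B] does.

Testing the generators of the clones named in [1] gives the following table. As in the theorem, TSAT is instead trivial when [B] ⊆ R₀, and all four satisfiability problems are trivial when [B] ⊆ R₁.

| [B] | Q = ∅ | {∃} | {∀} | {∃,∀} |
|---|---|---|---|---|
| I₀ = [⊥], I = [⊥,⊤] | NL | P | P | EXPTIME |
| N₂ = [¬], N = [¬,⊤] | NL | EXPTIME | EXPTIME | EXPTIME |
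| E₀ = [∧,⊥], E = [∧,⊥,⊤] | P | P | EXPTIME | EXPTIME |
| V₀ = [∨,⊥], V = [∨,⊥,⊤] | P | EXPTIME | P | EXPTIME |
| any clone containing S₁₁, L₀ or L₃ | NP | EXPTIME | EXPTIME | EXPTIME |

Here S₁₁ = [x∧(y∨z), ⊥], L₀ = [x⊕y] and L₃ = [x⊕y⊕z⊕1]. The theorem agrees with [1] except in the following two respects.

**Four corrections.** In [1, Theorems 21(2) and 32(2)], these problems are stated to be P-complete:

- TSAT with Q = {∀} and [B] = E;
- TSAT with Q = {∃} and [B] = V;
- TCSAT with Q = {∃} and [B] = V₀ or V.

They are EXPTIME-complete. Since P ≠ EXPTIME by the time hierarchy theorem, the printed claims are false.

All four rest on [1, Lemma 25]. Its algorithm does not combine different universal restrictions on the same role. It therefore misses the unsatisfiability of

⊤ ⊑ ∀r.X,  ⊤ ⊑ ∀r.Y,  X ⊓ Y ⊑ Z,  ∀r.Z ⊑ ⊥.

The correction can also be checked independently of Section 5. For a fresh role s, an inclusion X ⊑ Y fails in some model of 𝒯 iff 𝒯 ∪ {⊤ ⊑ ∀s.X, ∀s.Y ⊑ ⊥} is satisfiable. Subsumption with general TBoxes using only ⊓ and ∀ is known to be EXPTIME-hard [4, 5].

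**The open cases of [1].** OSAT and OCSAT with Q = {∃} and [B] ∈ {V₀, V} are EXPTIME-complete.

Finally, the NSUB part of the theorem settles all cases of subsumption left open in [3]. Without quantifiers, subsumption for [B] = [x⊕y⊕z] is coNP-complete. With at least one quantifier, it is EXPTIME-complete whenever [B] contains x⊕y⊕z or the majority function. With both quantifiers, it is EXPTIME-complete even for B = ∅.
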